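\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\Up}{{\uparrow}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Linear Factorizations of Simplicial Spanning Tree Enumerators}
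\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duval, Klivans and Martin factored the finely weighted spanning tree enumerator of a shifted complex into terms that are linear in the vertex variables. We determine, in every dimension, all positive weightings of a skeleton of a simplex that admit such a factorization. The logarithm of the weight must be piecewise linear on the hypersimplex, and the pieces must be signed sums of matroid polytopes. Each piece contributes one linear factor, whose multiplicity is its beta invariant. We deduce a characterization of all simplicial complexes whose vertex-weighted Laplacian eigenvalues are linear forms. We also obtain a product formula for every real-valued valuated matroid, and we recover the theorem on shifted complexes as a limiting case.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to explain when a weighted count of simplicial spanning trees factors into linear forms.

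\subsection{Product formulas for spanning trees}
Fix integers $1\le k\le n-1$, let $V=[n]$, and attach an indeterminate $x_v$ to each $v\in V$. For $S\subseteq V$, write $x_S=\prod_{v\in S}x_v$ and $x(S)=\sum_{v\in S}x_v$. We use the same notation for other vectors. A \emph{weighting} $w$ assigns a positive real number $w_F$ to every $k$-subset $F$ of $V$. Its tree enumerator is
$$
\hat\tau(w;x)=\sum_{\Upsilon}|\tilde H_{k-2}(\Upsilon,\mathbb Z)|^2\prod_{F\in\Upsilon,\ |F|=k}w_Fx_F
= x_V^{\binom{n-2}{k-2}}\,P_w(x),
$$
where $\Upsilon$ runs over the $(k-1)$-dimensional spanning trees of the simplex on $V$. These are the $\mathbb Q$-acyclic $(k-1)$-complexes with complete $(k-2)$-skeleton. Here $P_w$ is a homogeneous polynomial of degree $b=\binom{n-2}{k-1}$; see \eqref{eq:MTT}. We say that $w$ \emph{splits} if $P_w$ is a product of complex linear forms.

Kalai's extension of the Cayley-Pr\"ufer Theorem \cite{Kalai} states that $P_1=x(V)^b$. Duval, Klivans and Martin \cite{DKM} proved a Matrix-Tree Theorem for simplicial complexes and used it to go much further. They replace the full skeleton by any shifted complex, and give a face $F=\{v_1<\dots<v_k\}$ the \emph{fine weight} $X_F=X_{1,v_1}\cdots X_{k,v_k}$. They show that the weighted Laplacian eigenvalues are explicit Laurent polynomials, indexed by critical pairs, and that the tree enumerator factors accordingly \cite[Thms.~1.5 and~1.6]{DKM}. After the substitution $X_{i,v}\mapsto X_{i,v}x_v$, these eigenvalues are linear forms in $x$.

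Product formulas are also known for complete colorful complexes \cite{Adin,ADKLM}, for color-shifted complexes \cite{DKLM}, and for matroid complexes \cite{KL}. The Laplacian eigenvalues of matroid complexes were found by Kook, Reiner and Stanton \cite{KRS}, and with vertex weights by Denham \cite{Denham}. The search for a common explanation of the shifted and matroid cases goes back to \cite{DR,Duval}. For graphs, the question of which enumerators factor has been answered by Cherkashin, Petrov and Prozorov \cite{CPP}, and with edge weights by Cherkashin and Prozorov \cite{CP}, in terms of distance-hereditary graphs. We know of no earlier characterization in higher dimension.

\subsection{Which weightings split?}
Let $\ee_v$ be the unit vectors of $\Rr^n$, and let $\ee_F=\sum_{v\in F}\ee_v$. The \emph{hypersimplex} $Q$ is the convex hull of the points $\ee_F$ with $|F|=k$. For a matroid $M$ of rank $k$ on $V$, the \emph{matroid polytope} $Q(M)\subseteq Q$ is the convex hull of those $\ee_F$ for which $F$ is a basis.

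\begin{definition}\label{def:main}
A nonempty finite union $D\subseteq Q$ of $(n-1)$-dimensional polytopes is a \emph{matroidal region} if its indicator function satisfies
$$\one_D=\sum_M a_M\one_{Q(M)}\quad\text{almost everywhere}$$
for some real numbers $a_M$. We then set $\beta(D)=\sum_Ma_M\beta(M)$, where $\beta(M)$ is Crapo's beta invariant.

A real function $f$ on the $k$-subsets of $V$ is \emph{piecewise matroidal} if $Q$ is a union of matroidal regions $D_p$ with disjoint interiors, indexed by finitely many distinct vectors $p\in\Rr^n$, such that $f(F)=p(F)$ whenever $\ee_F\in D_p$.
\end{definition}

The number $\beta(D)$ does not depend on the choice of the $a_M$. This is known \cite{Speyer,DF}, and it also follows from Proposition~\ref{prop:dictionary}.

\begin{theorem}[{\bf Factorization Theorem}]\label{thm:main}
A weighting $w$ splits if and only if $\log w$ is piecewise matroidal. In that case the regions $D_p$ are unique, each $\beta(D_p)$ is a positive integer, and
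\begin{equation}\label{eq:main}
P_w(x)=\Big(\prod_{F\ni 1}w_F\Big)\prod_p\Big(\sum_{v\in V}e^{p_v-p_1}x_v\Big)^{\beta(D_p)}.
\end{equation}
\end{theorem}

By \eqref{eq:MTT}, the theorem equally describes all positive weights on the facets and ridges of a skeleton of a simplex for which the up-down Laplacian has eigenvalues linear in $x$. Kalai's formula is the case of a single region.

\begin{example}\label{ex:octahedron}
Let $n=4$ and $k=2$, so that $Q$ is an octahedron. The square with vertices $13,14,23,24$ cuts $Q$ into two pyramids, each a matroid polytope with $\beta=1$. The function $\log w$ is linear on both pyramids when $w_{13}w_{24}=w_{14}w_{23}$. For instance, if $w_{12}=s$, $w_{34}=t$, and the other weights are $1$, then
$$P_w=(sx_1+sx_2+x_3+x_4)(x_1+x_2+tx_3+tx_4).$$
\end{example}

\subsection{Results on arbitrary complexes}
Let $\Sigma$ be any $(k-1)$-dimensional simplicial complex on $V$. Its \emph{vertex-weighted Laplacian} is $L_\Sigma=\bd\bd^\tp$, where $\bd[F]=\sum_{v\in F}\pm\sqrt{x_v}\,[F\sm v]$ for the top-dimensional faces $F$, with the usual signs. This is the coarse weighting of \cite{DKM}.

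\begin{theorem}[{\bf Complexes with linear spectrum}]\label{thm:complexes}
Let $\FF$ be the family of $k$-element faces of $\Sigma$. All eigenvalues of $L_\Sigma$ are linear forms in $x$ if and only if the indicator function $\one_\FF$ is piecewise matroidal.

In that case each index $p$ equals $\ee_{S_p}$ plus a multiple of $\ee_V$, for a unique set $S_p\subsetneq V$. Each region with $S_p\ne\emptyset$ contributes $\beta(D_p)$ copies of the eigenvalue $x(S_p)$, and all remaining eigenvalues are $0$ or $x(V)$. Moreover, if $\Sigma$ has a spanning tree, then its vertex-weighted tree enumerator is a product of linear forms.
\end{theorem}

The Laplacians in lower dimensions are covered by passing to skeletons. By \cite{DKM} and \cite{Denham}, the class described here contains all shifted complexes and all matroid complexes.

The link between trees and polytopes is made by residues. In Section~\ref{sec:residues} we study the residue of the transfer current matrix (see \cite{Lyons}) along a linear factor of $P_w$. In Section~\ref{sec:polytopes} we identify a space of matrices of this kind with the space spanned by matroid polytopes. Both theorems are proved in Section~\ref{sec:proofs}. Two ingredients have precedents. The correspondence between cones and rational functions, under which wall-crossing becomes a residue, is familiar from \cite{BV,ABL}, and for cones generated by roots from \cite{Early}. The last step in the proof of \eqref{eq:main} is identification of factors, as used by Martin and Reiner \cite{MR}.

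Section~\ref{sec:corollaries} contains the applications to valuated matroids and shifted complexes. It also shows that the signed sums in Definition~\ref{def:main} cannot be replaced by unions. One case remains open. For a complex other than a full skeleton that carries arbitrary weights on its faces, we obtain factorizations by letting weights tend to zero, but we do not prove a converse.

\section{Notation and definitions}

\subsection{Chains and twisted matrices}
We identify the chains of the simplex on $V$ with the exterior algebra $\Lambda$ on generators $[v]$, with basis $\{[F]:F\subseteq V\}$. Let $\epsilon_v$ be left multiplication by $[v]$, let $\iota_v$ be its transpose, and let $N_v=\epsilon_v\iota_v$. Thus $N_v$ is the coordinate projection onto the sets containing $v$. Choose square roots $\xi_v$ of the $x_v$, and put
$$\delta_S=\sum_{v\in S}\xi_v\epsilon_v,\qquad \bd_S=\sum_{v\in S}\xi_v\iota_v,\qquad \delta=\delta_V,\qquad\bd=\bd_V.$$
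Then $\delta_S^2=\bd_S^2=0$ and $\bd_S\delta_S+\delta_S\bd_S=x(S)$.

A matrix $Z$ indexed by subsets of $V$ is \emph{twisted} if $Z_{GF}=\xi_{F\sd G}\tilde Z_{GF}$, where the \emph{coefficients} $\tilde Z_{GF}$ are real rational functions of $x$, possibly on a linear subspace of $\Rr^n$. A \emph{pole} of $Z$ means a pole of one of its coefficients. Products of twisted matrices are twisted, and taking products creates no new poles. Changing the sign of $\xi_v$ conjugates all twisted matrices by a diagonal matrix, so the choice of roots is immaterial.

A \emph{generic point} of a subspace has coordinates in an extension field of $\Rr$, and satisfies only those real polynomial equations that hold on the whole subspace. We will mostly work on the hyperplane
$$\hh=\{x:x(V)=0\}.$$

\begin{lemma}\label{lem:lagrange}
Given a finite set of linear forms, let $\pi_\lambda(t)=\prod_{\mu\ne\lambda}(t-\mu)/(\lambda-\mu)$ be the associated Lagrange polynomials. Fix $\lambda$ and a hyperplane. The sum of the $\pi_\mu$, over all $\mu$ that agree with $\lambda$ on the hyperplane, has no pole along it.
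\end{lemma}

\begin{proof}
Let $\phi(t)$ be the product of $t-\mu$ over these $\mu$, and let $\psi(t)$ be the product over the others. Their resultant $\varrho$ does not vanish on the hyperplane. Write $\varrho=a\phi+a'\psi$ with polynomials $a,a'$ in $t$ and $x$ such that $\deg_t a'<\deg_t\phi$. By interpolation, the sum in question is $a'\psi/\varrho$.
\end{proof}

\subsection{Weighted Laplacians}
Let $W$ be the diagonal operator on $\Lambda^k$ with entries $w_F$. Fix a \emph{root} $o\in V$. For each $(k-1)$-set $I\subseteq V\sm o$, let $w_{I\cup o}^{-1/2}W^{1/2}\delta[I]$ be column $I$ of a matrix $B$. Listing first the rows that contain $o$, we have, up to signs of rows,
$$B=\begin{pmatrix}\xi_o\,\mathrm{Id}\\ A\end{pmatrix},\qquad B^\tp B=x_o+L,\qquad L=A^\tp A.$$
The nonzero entries of $A$ are $A_{I\cup v,I}=\pm\xi_v(w_{I\cup v}/w_{I\cup o})^{1/2}$. So $L$ is the up-down Laplacian of the simplex on $V\sm o$, with facet weights $w_F$ and ridge weights $w_{I\cup o}$. It does not involve $x_o$. It has rank $b$, by exactness of the Koszul complex.

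The Weighted Simplicial Matrix-Tree Theorem \cite[Thm.~1.4(2)]{DKM}, with the ridges containing $o$ deleted, states that $\hat\tau(w;x)=\det(B^\tp B)\prod_Iw_{I\cup o}x_I$. Hence
\begin{equation}\label{eq:MTT}
P_w=\Big(\prod_{F\ni o}w_F\Big)\prod_{i=1}^b(x_o+\lambda_i),
\end{equation}
where $\lambda_1,\dots,\lambda_b$ are the nonzero eigenvalues of $L$. Thus $w$ splits exactly when the $\lambda_i$ are linear forms.

For a positive vector $c$, the \emph{rescaled} weighting $w/c$ has weights $w_F/c_F$. It satisfies $\hat\tau(w;x)=\hat\tau(w/c;c_1x_1,\dots,c_nx_n)$. A \emph{minor} of $w$ is a weighting $G\mapsto w_{G\cup I}$ of the $(k-|I|)$-subsets of a set $S$, where $I\subseteq V\sm S$. By convention, a weighting with $k=0$ or $k=n$ splits.

\begin{lemma}\label{lem:minors}
Suppose that $w$ splits. Then all its minors split. If $\sum_v c_vx_v$ divides $P_w$ and $v\neq o$, then $c_o\ne0$ and $c_v/c_o=w_{I\cup v}/w_{I\cup o}>0$ for some $I\subseteq V\sm\{o,v\}$.
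\end{lemma}

\begin{proof}
Setting $\xi_v=0$ makes $L$ block diagonal. Its blocks are the Laplacians of the two minors on $V\sm v$, which gives the first claim by iteration. Setting all variables other than $x_o,x_v$ to zero makes $L$ diagonal. It turns $P_w$ into a nonzero multiple of $\prod_I(w_{I\cup o}x_o+w_{I\cup v}x_v)$, which gives the second claim.
\end{proof}

At any point with $\xi_o\ne0$, define
$$K(w)=\{u\in\Lambda^k:\ \delta W^{-1/2}u=0,\ \ \bd W^{1/2}u=0\}.$$
Since $\delta\iota_o+\iota_o\delta=\xi_o$, the vectors $\delta[I]$ with $o\notin I$ form a basis of $\Lambda^k\cap\ker\delta=\delta\Lambda^{k-1}$. So the two equations say that $u$ lies in the image of $B$ and in the kernel of $B^\tp$. Therefore $B$ restricts to an isomorphism
\begin{equation}\label{eq:K}
B:\ker(x_o+L)\longrightarrow K(w).
\end{equation}

\subsection{Matroid polytopes}
We use the following standard facts.
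\begin{itemize}
\item Faces of matroid polytopes are matroid polytopes, and their edges have the form $\ee_j-\ee_i$. The affine span of $Q(M)$ is given by fixing $y(U)$ for each connected component $U$ of $M$ \cite{Edmonds,GGMS}.
\item The intersection $Q(M)\cap Q(M')$ is the convex hull of the points $\ee_F$ for common bases $F$ (Edmonds' theorem \cite{Edmonds}).
\item The connected matroid on two elements has $\beta=1$, and disconnected matroids have $\beta=0$. If $M$ is connected with at least three elements, then $\beta(M)=\beta(M\sm v)+\beta(M/v)$ \cite{Crapo}.
\end{itemize}

Functions that agree almost everywhere will be identified. Accordingly, the \emph{support} of a function is the set of points near which it is not almost everywhere zero.

\begin{lemma}\label{lem:extreme}
Let $g\ne0$ be a linear combination of indicator functions of $0/1$-polytopes in $Q$. Then every vertex of the convex hull of the support of $g$ is a vertex of $Q$.
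\end{lemma}

\begin{proof}
Suppose that $y$ is a counterexample, and move the origin to $y$. Near $y$ we have $g=\gamma=\sum_i a_i\one_{C_i}$, where the $C_i$ are tangent cones of the polytopes containing $y$. Each $C_i$ is invariant under translation along a line $\Rr d_i$, and the support of $\gamma$ lies in a pointed cone. Choose a linear form $h$ that is positive on the nonzero points of this cone and nonzero on every $d_i$. Scale the $d_i$ so that $h(d_i)=1$.

The product of the difference operators $\gamma(z)\mapsto\gamma(z)-\gamma(z-d_i)$ annihilates $\gamma$. Where $h(z)<1$, all the shifted terms in this identity vanish. So $\gamma=0$ near $y$, a contradiction.
\end{proof}

\section{Residues along a linear factor}\label{sec:residues}

\subsection{The transfer current matrix}
Let $Y=B(B^\tp B)^{-1}B^\tp$. For positive $x$, this is the orthogonal projection onto the space of ordinary coboundaries, with coordinate $F$ scaled by $(w_Fx_F)^{1/2}$. Hence $Y$ does not depend on the root, and rescaling $w$ only rescales the variables.

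Suppose that $w$ splits. The matrix $L$ is real symmetric for positive $x$, so its spectral projections are $E_\lambda=\pi_\lambda(L)$, where $\lambda$ runs over its distinct eigenvalues. Thus $Y=\sum_\lambda BE_\lambda B^\tp/(x_o+\lambda)$. For a factor $\ell=x_o+\lambda$ of $P_w$, define a twisted matrix on the hyperplane $\ell=0$ by
\begin{equation}\label{eq:R}
R_\ell=(\ell Y)|_{\ell=0}=BE_\lambda B^\tp=
\begin{pmatrix}-LE_\lambda&\xi_oE_\lambda A^\tp\\ \xi_oAE_\lambda&AE_\lambda A^\tp\end{pmatrix}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(R1)] Up to a positive constant, $R_\ell$ is independent of the root. Its entries are homogeneous of degree $2$ in $\xi$, and its poles are real hyperplanes.
\item[(R2)] At a generic point of $\ell=0$, its column space is $K(w)$. The dimension of this space is the multiplicity of $\ell$ in $P_w$.
\item[(R3)] Where $x_v>0$ for all $v\ne o$, its entries have absolute value at most $|x_o|$.
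\end{enumerate}
Here (R2) follows from \eqref{eq:K} and the surjectivity of $B^\tp$. For (R3), note that $E_\lambda$ is a real orthogonal projection at such points, away from the zeros of its denominators. So every row of $BE_\lambda$ has norm at most $\lambda^{1/2}=|x_o|^{1/2}$, and $R_\ell=(BE_\lambda)(BE_\lambda)^\tp$.

For $w=1$ we have $L^2=x(V\sm o)L$, $P_1=x(V)^b$ and $Y=\delta\bd/x(V)$. At a generic point of $\hh$, put
$$\Theta=\delta\bd|_{\Lambda^k},\qquad H=\{u\in\Lambda^k:\delta u=\bd u=0\}.$$
By (R2), $H$ is the column space of $\Theta$, and $\dim H=b$. For $u\in H$ we have $\bd N_vu=\xi_v\iota_vu$ and $\delta\iota_vu=\xi_vu$. Therefore
\begin{equation}\label{eq:theta}
\Theta N_vu=x_vu\qquad(u\in H).
\end{equation}

Now let $w$ be any weighting, and put $f=\log w$ and $\Phi=\log W$. For $p\in\Rr^n$, define
$$\FF_p=\{F:f(F)=p(F)\},\qquad H_p=\{u\in H: u\text{ is supported on }\FF_p\}.$$
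Let $\dot p$ be the linear form $\sum_v p_vx_v$ on $\hh$. It determines $p$ up to a multiple of $\ee_V$.

\begin{lemma}\label{lem:direct}
The operator $\Theta\Phi$ acts on $H_p$ as the scalar $\dot p$. The sum of the spaces $H_p$ is direct.
\end{lemma}

\begin{proof}
On $H_p$ we have $\Phi=\sum_vp_vN_v$, so the first claim follows from \eqref{eq:theta}. For the second, observe that distinct vectors $p$ with the same $\dot p$ have disjoint families $\FF_p$.
\end{proof}

Our goal in this section is to show that the $H_p$ span $H$ when $w$ splits.

\subsection{Poles of the residues}
In the next two lemmas, $w$ splits and $n\ge4$.

\begin{lemma}\label{lem:poles}
Let $\ell=\sum_v c_vx_v$ divide $P_w$. Every pole of $R_\ell$ has the form $\sum_{v\in S}c_vx_v=0$ with $2\le|S|\le n-2$.
\end{lemma}

\begin{proof}
Rescale so that $\ell=x(V)$, and let $\sum_vh_vx_v=0$ be a pole. If $h$ takes three or more values, choose the root $o$ so that $h_o$ is neither the largest nor the smallest. The pole is then $\sum_{v\ne o}(h_v-h_o)x_v=0$. It meets the open set where $x_v>0$ for all $v\ne o$, which contradicts (R3). So $h$ takes two values, and the pole has the form $x(S)=0$.

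It remains to exclude the pole $x_v=0$. Take $o\ne v$ and let $x_v\to0^+$. By (R3), every coefficient is $O(x_v^{-1/2})$, and so has no pole there.
\end{proof}

\begin{lemma}\label{lem:wall}
Suppose that $x(V)$ divides $P_w$, and let $R=R_{x(V)}$. Let $V=S\sqcup T$ with $|S|,|T|\ge2$. Then $x(S)R$ has no pole along $x(S)=0$, and its restriction $\rho$ to that hyperplane satisfies
$$\delta_SW^{-1/2}\rho=\delta_TW^{-1/2}\rho=0,\qquad \bd_SW^{1/2}\rho=\bd_TW^{1/2}\rho=0.$$
\end{lemma}

\begin{proof}
Take $o\in T$. Consider all factors of $P_w$ of the form $\gamma x(S)+x(T)$, where necessarily $\gamma>0$. Write $R_\gamma$ for the corresponding residues, and regard their coefficients as functions of $(x_v)_{v\ne o}$. Let $m$ be the largest order of a pole of any $R_\gamma$ along $x(S)=0$. If there is no such pole, we are done. Otherwise, put $\rho_\gamma=(x(S)^mR_\gamma)|_{x(S)=0}$. All the $\rho_\gamma$ live on the subspace $x(S)=x(T)=0$. By Lemma~\ref{lem:lagrange} and \eqref{eq:R},
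\begin{equation}\label{eq:cancel}
\sum_\gamma\rho_\gamma=0.
\end{equation}

First we locate the poles of $\rho_\gamma$. By Lemma~\ref{lem:poles}, they have the form $\gamma x(S')+x(T')=0$, with $S'\subseteq S$ and $T'\subseteq T\sm o$. Suppose that one of them has $\emptyset\ne S'\ne S$ and $T'\ne\emptyset$. By \eqref{eq:cancel}, it coincides with a pole $\gamma'x(S'')+x(T'')=0$ of some $\rho_{\gamma'}$ with $\gamma'\ne\gamma$. Then $T'=T''$, and $\gamma\ee_{S'}-\gamma'\ee_{S''}$ is a multiple of $\ee_S$. Comparing a coordinate in $S'$ with one in $S\sm S'$ gives $\gamma\in\{0,\pm\gamma'\}$, which is impossible.

Thus each pole of $\rho_\gamma$ is defined by the variables of $S$ alone or by those of $T$ alone. Multiply $\xi_v$ by $s$ for $v\in S$ and by $t$ for $v\in T$. Then $\rho_\gamma$ becomes a Laurent polynomial in $s$ and $t$, homogeneous of degree $2m+2$.

Next we show that all exponents of $s$ are at least $2m$. Write an entry of $x(S)^mR_\gamma$ as $\xi_{F\sd G}\,q/q'$, where $q$ is a polynomial and $q'$ is a product of linear forms not proportional to $x(S)$. Let $\ord$ denote the lowest degree in the variables $(x_v)_{v\in S}$. Fix positive values of $(x_v)_{v\neq o}$ in general position, take $t=1$, and let $s\to0$. Then $x_o$ has a nonzero limit, and (R3) shows that the entry is $O(s^{2m})$. Hence
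$$|S\cap(F\sd G)|+2\ord q-2\ord q'\ge2m.$$
Restricting to $x(S)=0$ cannot lower $\ord q$, and it leaves the order of each factor of $q'$ unchanged. This proves the claim.

We have $x(T)=-\gamma x(S)$ on the domain of $R_\gamma$. So the same estimate, with a root in $S$, shows that all exponents of $t$ are at least $2m$. Since some $\rho_\gamma$ is nonzero, $4m\le2m+2$. Hence $m=1$, and the substitution multiplies $\rho=\rho_1$ by $s^2t^2$. The equation $\delta W^{-1/2}\rho=0$, which comes from (R2), now gives $(s\delta_S+t\delta_T)W^{-1/2}\rho=0$ for all $s$ and $t$. The argument for $\bd$ is identical.
\end{proof}

\subsection{Level sets of the weighting}

\begin{proposition}\label{prop:levels}
Let $n\ge2$ and $0\le k\le n$, and suppose that $w$ splits. Let $J$ be the coordinate projection onto a level set $\{F:w_F=\kappa\}$. Then $JK(w)\subseteq H$ at a generic point of $\hh$.
\end{proposition}

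\begin{proof}
If $k\in\{0,n\}$, or if $x(V)$ does not divide $P_w$, then $K(w)=0$. If $x(V)$ divides $P_w$ and $k\in\{1,n-1\}$, then $w$ is constant by Lemma~\ref{lem:minors}, and $K(w)=H$. So we may assume that $n\ge4$ and that $R=R_{x(V)}$ is defined. We use induction on $n$. Let $Z$ be either $\delta JR$ or $\bd JR$. By (R2), it suffices to prove that $Z=0$.

Let $S,T,\rho$ be as in Lemma~\ref{lem:wall}. Write a column of $\rho$ as $u=\sum_{I\subseteq T}u^{(I)}\wedge[I]$, where $u^{(I)}$ is a chain on $S$. That lemma says that $u^{(I)}$ lies in the space $K$ of the minor $G\mapsto w_{G\cup I}$ on $S$. The minor splits, so induction gives $\delta_SJu=\bd_SJu=0$. Likewise $\delta_TJu=\bd_TJu=0$. Hence $Z$ has no pole along $x(S)=0$. By Lemma~\ref{lem:poles}, the coefficients of $Z$ are therefore polynomials on $\hh$.

The matrix $R$ has no pole along $x_v=0$. Apply the same induction argument to the columns of $R|_{\xi_v=0}$, with $S=V\sm v$. It shows that $Z$ vanishes when $\xi_v=0$. So $x_v$ divides $\tilde Z_{GF}$ for every $v\notin F\sd G$. These linear forms are pairwise nonproportional on $\hh$, so a nonzero entry of $Z$ would have degree at least $n\ge4$ in $\xi$. But the entries have degree $3$.
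\end{proof}

\begin{corollary}\label{cor:span}
If $w$ splits, then $H=\bigoplus_pH_p$.
\end{corollary}

\begin{proof}
Let $\sum_vc_vx_v$ be a factor of multiplicity $m$, with $c$ positive. The level sets of $w/c$ are the families $\FF_p$ with $\dot p=\sum_vx_v\log c_v$. By (R2) and Proposition~\ref{prop:levels}, applied to $w/c$, the corresponding spaces $H_p$ have total dimension at least $m$. Nonproportional factors give different forms $\dot p$, and the multiplicities add up to $b=\dim H$. Now apply Lemma~\ref{lem:direct}.
\end{proof}

\section{From matroid polytopes to matrices}\label{sec:polytopes}

No weighting appears in this section.

\subsection{Admissible vectors}
Fix a $k$-set $F$. If we multiply coordinate $G$ of every chain by $\xi_{F\sd G}$, then $\delta_S$ and $\bd_S$ become
$$\delta^F_S=\sum_{i\in S\cap F}\epsilon_i+\sum_{j\in S\sm F}x_j\epsilon_j,\qquad
\bd^F_S=\sum_{i\in S\cap F}x_i\iota_i+\sum_{j\in S\sm F}\iota_j.$$
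These still satisfy $\bd^F_S\delta^F_S+\delta^F_S\bd^F_S=x(S)$. For a set partition $\Pi$ of $V$, let $\hh_\Pi=\{x:x(U)=0\text{ for all blocks }U\in\Pi\}$. The inductions in this subsection and the next are on $\dim\hh_\Pi$.

\begin{definition}
Let $u=\sum_{|G|=k}u_G[G]$, where the $u_G$ are real rational functions on $\hh_\Pi$. We call $u$ \emph{$(F,\Pi)$-admissible} if:
\begin{enumerate}
\item[(A1)] $u_G=0$ unless $\ee_G-\ee_F\in\hh_\Pi$;
\item[(A2)] $\delta^F_Uu=\bd^F_Uu=0$ for every $U\in\Pi$;
\item[(A3)] $u_G$ is homogeneous of degree $|G\sm F|-\dim\hh_\Pi$, and its denominator is a product of real linear forms vanishing at $\ee_G-\ee_F$.
\end{enumerate}
\end{definition}

If $\ee_G-\ee_F\in\hh_\Pi$, then $|(G\sm F)\cap U|\le\lfloor|U|/2\rfloor\le|U|-1$ for every block $U$. So the degree in (A3) is negative, with one possible exception. It is zero when all blocks have at most two elements and $F\sd G$ is the union of the two-element blocks. In that case we call $G$ \emph{opposite} to $F$.

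For a nonempty proper subset $S$ of a block $U$, let $\Pi_S$ be the partition obtained by dividing $U$ into $S$ and $U\sm S$.

\begin{lemma}\label{lem:res}
Every pole of an $(F,\Pi)$-admissible vector $u$ is simple and is one of the hyperplanes $\hh_{\Pi_S}$. The residue $\Res_Su=(x(S)u)|_{\hh_{\Pi_S}}$ is $(F,\Pi_S)$-admissible.
\end{lemma}

\begin{proof}
Let $\sum_vh_vx_v=0$ be a pole, and call a vector regular if it has no pole there. The vector $h$ is nonconstant on some block $U$. Let $S\subsetneq U$ be a level set of $h$ on $U$. Grade $\Lambda$ by giving $[G]$ degree $h(G)$, and let $u_0$ be the component of $u$ of degree $h(F)$.

By (A3), $u-u_0$ is regular. By (A2), so are $\delta^F_Uu_0$ and $\bd^F_Uu_0$. Taking graded components, we see that $\delta^F_Su_0$ and $\bd^F_Su_0$ are regular. Hence so is $x(S)u_0=(\bd^F_S\delta^F_S+\delta^F_S\bd^F_S)u_0$. So the pole is $x(S)=0$, and it is simple.

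Now repeat the argument with $h=\ee_S$. Then $\Res_Su=\Res_Su_0$, which gives (A1). The regularity of $\delta^F_Su_0$ and $\bd^F_Su_0$ gives (A2) for $S$, and hence for $U\sm S$. The remaining conditions are inherited from $u$.
\end{proof}

\begin{lemma}\label{lem:vanish}
An $(F,\Pi)$-admissible vector $u$ is zero in each of the following cases.
\begin{enumerate}
\item $\dim\hh_\Pi>0$ and $u$ has no poles.
\item $u_F=0$.
\item For some $i\ne j$ in a common block, every pole of $u$ contains $\ee_j-\ee_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the coordinates of negative degree vanish. So if $u\neq0$, it is a multiple of $[G]$ with $G$ opposite to $F$. For a block $U=\{i,j\}$ with $j\in G$, we have $\bd^F_U[G]=\iota_j[G]\ne0$, contradicting (A2).

In cases (2) and (3), the residue at each pole satisfies the same hypothesis, so it vanishes by induction. Now apply (1). The case $\dim\hh_\Pi=0$ occurs only in (2), where it follows from (A1).
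\end{proof}

\subsection{Forests and cones}
An \emph{$(F,\Pi)$-forest} is a forest $\Gamma$ on $V$ whose components are the blocks of $\Pi$, and whose edges $ij$ all have $i\in F$ and $j\notin F$. The vectors $\ee_j-\ee_i$, for $ij\in\Gamma$, form a basis of $\hh_\Pi$. Let $C_\Gamma$ be the cone they generate, and let $z_{ij}$ be the dual coordinates. Thus $\sum_jz_{ij}=-x_i$ and $\sum_iz_{ij}=x_j$. Define
\begin{equation}\label{eq:forest}
u^\Gamma=\prod_{ij\in\Gamma}\big(z_{ij}^{-1}+\epsilon_j\iota_i\big)[F]
=\Big(\prod_{ij\in\Gamma}z_{ij}^{-1}\Big)\bigwedge_{i\in F}\Big([i]+\sum_{j:\,ij\in\Gamma}z_{ij}[j]\Big).
\end{equation}
The operators in the first product commute with one another.

The vector $u^\Gamma$ is admissible. Indeed, $\bd^F_U$ annihilates every factor of the wedge product, and $\delta^F_U$ is multiplication by the sum of the factors with $i\in U$. This proves (A2). If $F\sd G$ is the vertex set of a matching $\mu\subseteq\Gamma$, which is then unique, we have $u^\Gamma_G=\pm\prod_{ij\in\Gamma\sm\mu}z_{ij}^{-1}$. Otherwise $u_G^\Gamma=0$. This proves (A1) and (A3).

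\begin{lemma}\label{lem:forests}
Let $u$ be $(F,\Pi)$-admissible. Suppose that $u_{F\sm i\cup j}=0$ whenever $i\in F$, $j\notin F$ and $j<i$. Then $u$ is a real linear combination of vectors $u^\Gamma$, for $(F,\Pi)$-forests in which every edge $ij$ has $i<j$.
\end{lemma}

\begin{proof}
The case $\dim\hh_\Pi=0$ is clear. Otherwise, choose a block $U$ with $|U|\ge2$.

Suppose first that there are $i\in U\cap F$ and $j\in U\sm F$ with $i<j$. For each $S$ with $j\in S\subseteq U\sm i$, induction expresses $\Res_Su$ as a combination of vectors $u^{\Gamma'}$ of the required kind. For $\Gamma=\Gamma'\cup\{ij\}$ we have $z_{ij}=x(S)$ and $\Res_Su^\Gamma=u^{\Gamma'}$, and every other pole of $u^\Gamma$ contains $\ee_j-\ee_i$. Subtract the corresponding combinations of the $u^\Gamma$ from $u$, for all $S$. The result is zero by Lemma~\ref{lem:vanish}(3).

Now suppose that there is no such pair. If there is some $j\in U\sm F$, then the coefficient of $[F\cup j]$ in $\delta^F_Uu$ is $\pm x_ju_F$. If instead $U\subseteq F$, then for $i\in U$ the coefficient of $[F\sm i]$ in $\bd^F_Uu$ is $\pm x_iu_F$. In both cases $u_F=0$, and so $u=0$.
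\end{proof}

Let $g$ be a linear combination of the functions $\one_{C_\Gamma}$ on $\hh_\Pi$. Define $\Jump_Sg$, almost everywhere on $\hh_{\Pi_S}$, as the limit of $g$ from the side $x(S)>0$ minus its limit from the side $x(S)<0$.

\begin{lemma}\label{lem:cones}
The rule $\one_{C_\Gamma}\mapsto u^\Gamma$ extends to an injective linear map $g\mapsto u(g)$, and $\Res_Su(g)=u(\Jump_Sg)$.
\end{lemma}

\begin{proof}
If removing an edge $ij$ from $\Gamma$ leaves an $(F,\Pi_S)$-forest $\Gamma'$, then $z_{ij}=\pm x(S)$. With the same sign, $\Res_Su^\Gamma=\pm u^{\Gamma'}$ and $\Jump_S\one_{C_\Gamma}=\pm\one_{C_{\Gamma'}}$. If there is no such edge, the residue and the jump both vanish.

It remains to show that $u=\sum a_\Gamma u^\Gamma$ vanishes if and only if $g=\sum a_\Gamma\one_{C_\Gamma}$ does. This is clear in dimension zero. In positive dimension, $u=0$ exactly when all its residues vanish, by Lemma~\ref{lem:vanish}(1). By induction, this happens exactly when all jumps of $g$ vanish, that is, when $g$ is constant. The constant must be zero, because every $C_\Gamma$ lies in the half-space $x(F)\le0$.
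\end{proof}

Let $M$ be a matroid of rank $k$ whose connected components are the blocks of $\Pi$. The tangent cone $C$ of $Q(M)$ at a vertex $\ee_F$ spans $\hh_\Pi$. A triangulation without new rays divides it into cones $C_\Gamma$. Let $\hat R^M$ be the matrix whose column $F$ is $u(\one_C)$ if $F$ is a basis, and zero otherwise.

\begin{lemma}\label{lem:symmetric}
The matrix $\hat R^M$ is symmetric.
\end{lemma}

\begin{proof}
We compare $\hat R^M_{GF}$ with $\hat R^M_{FG}$. We may assume that $F$ is a basis and that $\ee_G-\ee_F\in\hh_\Pi$.

If $G$ is opposite to $F$, then $Q(M)$ is a cube. The two entries are then the $(G,F)$ entry of $\prod\epsilon_j\iota_i$ and the $(F,G)$ entry of its transpose $\prod\epsilon_i\iota_j$. So they are equal.

Otherwise both entries have the same negative degree. Their poles are simple, and have the form $x(S)=0$ with $|F\cap S|=|G\cap S|$. If the equation $y(S)=|F\cap S|$ defines a facet $Q(M')$ of $Q(M)$, then by Lemma~\ref{lem:cones} the two residues are $\pm\hat R^{M'}_{GF}$ and $\pm\hat R^{M'}_{FG}$, with the same sign. These agree by induction. If it does not define a facet, both residues vanish. So the difference of the two entries has negative degree and no poles, and is zero.
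\end{proof}

\subsection{Admissible matrices}
For a twisted matrix $R$ on $\hh$, indexed by $k$-sets, put
$$\hat R_{GF}=(-1)^{k-1}\frac{\xi_{F\sd G}R_{GF}}{x_V}=(-1)^{k-1}\frac{\tilde R_{GF}}{x_{V\sm(F\sd G)}}.$$
Call $R$ \emph{admissible} if it is symmetric and, for every $F$, column $F$ of $\hat R$ is $(F,\{V\})$-admissible. Condition (A2) says exactly that the columns of $R$ lie in $H$. So we have the following sufficient condition.
\begin{enumerate}
\item[$(*)$] A symmetric twisted matrix $R$ is admissible if its columns lie in $H$, its entries are homogeneous of degree $2$ in $\xi$, and each pole of $\tilde R_{GF}$ is a real hyperplane containing $\ee_G-\ee_F$.
\end{enumerate}
For example, $\Theta$ is admissible.

Let $\MM$ be the real span of the functions $\one_{Q(M)}$ on $Q$. Disconnected matroids contribute zero to $\MM$, because their polytopes have measure zero.

\begin{proposition}\label{prop:dictionary}
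There is a linear bijection $g\mapsto R(g)$ from $\MM$ to the space of admissible matrices, with the following properties.
\begin{enumerate}
\item Row and column $F$ of $R(g)$ vanish if and only if $\ee_F$ is outside the support of~$g$.
\item $R(\one_Q)=\Theta$.
\item If $g=\sum a_M\one_{Q(M)}$, then setting $x_n,x_{n-1},\dots,x_3$ to zero, in that order, turns $\tr(R(g)N_1)$ into $x_1\sum a_M\beta(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $\ee_F$, the function $g$ is a combination of indicator functions of tangent cones. Apply the map of Lemma~\ref{lem:cones} to this combination, and take the result as column $F$ of $\hat R(g)$. This defines $R(g)$. It is admissible by Lemma~\ref{lem:symmetric}, and (1) follows from Lemma~\ref{lem:cones}. The map is injective by (1) and Lemma~\ref{lem:extreme}.

For surjectivity, let $R\ne0$ be admissible. Among the nonzero columns, choose one whose index $F$ has the least sum of elements. By symmetry, column $F$ of $\hat R$ satisfies the hypothesis of Lemma~\ref{lem:forests}. Write it as $\sum a_\Gamma u^\Gamma$ accordingly. Let $M_\Gamma$ be the transversal matroid represented by the vectors in the wedge product \eqref{eq:forest}. Its bases are the sets $G$ such that $F\sd G$ is the vertex set of a matching in $\Gamma$. Its tangent cone at $\ee_F$ is $C_\Gamma$, and all its other bases have a larger sum than $F$. So subtracting $\sum a_\Gamma R(\one_{Q(M_\Gamma)})$ from $R$ clears column $F$, and otherwise changes only columns with a larger sum. Repeating this step reduces $R$ to zero.

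For (2) and (3), let $r_M(F)=R(\one_{Q(M)})_{FF}$. If $n=2$ and $M$ is connected, then $r_M(\{v\})=x_v$. Let $n\ge3$, and let $M$ be connected. The jump across $x_v=0$ of the tangent cone at $\ee_F$ is the tangent cone of $Q(M\sm v)$ if $v\notin F$, and minus that of $Q(M/v)$ if $v\in F$. Since $u^\Gamma_F=\prod z_{ij}^{-1}$, Lemma~\ref{lem:cones} gives
\begin{equation}\label{eq:delcon}
r_M(F)|_{x_v=0}=\begin{cases}r_{M\sm v}(F)&\text{if }v\notin F,\\ r_{M/v}(F\sm v)&\text{if }v\in F.\end{cases}
\end{equation}
Summing over $F\ni1$ and comparing with the recurrence for $\beta$ proves (3).

If $M$ is uniform, the only jumps are across the hyperplanes $x_v=0$, so $r_M(F)$ is a linear form. By \eqref{eq:delcon} and induction on $n$, it agrees with $x(F)=\Theta_{FF}$ on each of these hyperplanes. (When the minor has rank or corank zero, both sides vanish.) So $R(\one_Q)$ and $\Theta$ have the same diagonal, and (2) follows from Lemma~\ref{lem:vanish}(2).
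\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $f=\log w$ is piecewise matroidal, and let $R_p=R(\one_{D_p})$. By Proposition~\ref{prop:dictionary}, the columns of $R_p$ lie in $H_p$, and $\sum_pR_p=\Theta$. By Lemma~\ref{lem:direct}, these conditions determine the $R_p$, and hence the $D_p$. They also show that $H$ is the direct sum of these spaces $H_p$.

For $u\in H_p$, equation \eqref{eq:theta} gives $x_1u=\sum_{p'}R_{p'}N_1u$, and so $R_pN_1u=x_1u$. Thus $R_pN_1/x_1$ is a projection onto $H_p$. Taking its trace and using Proposition~\ref{prop:dictionary}(3), we obtain
$$\dim H_p=\beta(D_p).$$
This number is positive because $R_p\ne0$.

Fix $p$ and put $c_v=e^{p_v}$. The weighting $w/c$ is constant on each $\FF_{p'}$ with $\dot p'=\dot p$, so $K(w/c)$ contains all the corresponding spaces $H_{p'}$. Let $m$ be the sum of their dimensions. By \eqref{eq:K} and \eqref{eq:MTT}, $x(V)^m$ divides $P_{w/c}$. Hence $(\sum_vc_vx_v)^m$ divides $P_w$. Different forms $\dot p$ give nonproportional factors, and $\sum_p\beta(D_p)=\dim H=\deg P_w$. So we have found all the factors. The coefficient of $x_1^b$ in \eqref{eq:MTT} supplies the constant in \eqref{eq:main}.

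Conversely, suppose that $w$ splits. Let $\lambda$ run over the forms $\dot p$ with $H_p\ne0$, and put $H_\lambda=\bigoplus_{\dot p=\lambda}H_p$. By Corollary~\ref{cor:span} and Lemma~\ref{lem:direct}, $H$ is the direct sum of the $H_\lambda$, and they are the eigenspaces of $\Theta\Phi$ on $H$. Define
$$R_\lambda=\pi_\lambda(\Theta\Phi)\,\Theta.$$
These are symmetric twisted matrices of degree $2$ in $\xi$, and their sum is $\Theta$. The columns of $R_\lambda$ lie in $H_\lambda$, and $R_\lambda N_1u=x_1u$ for $u\in H_\lambda$ by \eqref{eq:theta}.

For $\dot p=\lambda$, let $J_p$ be the coordinate projection onto $\FF_p$, and put $R_p=J_pR_\lambda$. Then $R_\lambda=\sum_{\dot p=\lambda}R_p$, with finitely many nonzero terms. Since $J_pH_\lambda=H_p$, the columns of $R_p$ lie in $H_p$, and
$$x_1R_p=R_\lambda N_1J_pR_\lambda.$$
So $R_p$ is symmetric, and is therefore supported on $\FF_p\times\FF_p$. In particular,
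\begin{equation}\label{eq:slope}
(R_\lambda)_{GF}\ne0\quad\Longrightarrow\quad\lambda(\ee_G-\ee_F)=f(G)-f(F).
\end{equation}

All poles of $R_\lambda$ are real hyperplanes in $\hh$. Consider a hyperplane that does not contain $\ee_G-\ee_F$. Among the forms $\mu$ that agree with $\lambda$ on it, at most one has $(R_\mu)_{GF}\ne0$, by \eqref{eq:slope}. The sum of these $R_\mu$ has no pole along the hyperplane, by Lemma~\ref{lem:lagrange}. So $(R_\lambda)_{GF}$ has no pole there either. By $(*)$, each $R_p$ is admissible.

Proposition~\ref{prop:dictionary} now gives functions $g_p\in\MM$ with $R(g_p)=R_p$ and $\sum_pg_p=\one_Q$. If $\ee_F$ lies in the support of $g_p$, then $F\in\FF_p$. It remains to show that the $g_p$ are indicator functions.

Let $p\ne p'$. By Edmonds' theorem, $g_pg_{p'}$ is a linear combination of indicator functions of $0/1$-polytopes. Every vertex $\ee_F$ in its support satisfies $p(F)=f(F)=p'(F)$. By Lemma~\ref{lem:extreme}, the whole support lies in $\{y\in Q:(p-p')\cdot y=0\}$, which has measure zero. Hence $g_pg_{p'}=0$, and $g_p^2=g_p\sum_{p'}g_{p'}=g_p$. So the supports of the nonzero $g_p$ are regions $D_p$ as in Definition~\ref{def:main}.
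\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexes}]
Let $J$ be the coordinate projection onto $\FF$. Up to zero rows and columns, $L_\Sigma=\bd J\delta$. For $t>0$, let $w_F=t$ if $F\in\FF$ and $w_F=1$ otherwise. Let $B$ and $Y=\delta\bd/x(V)$ be the matrices of the constant weighting. The Matrix-Tree Theorem gives
\begin{equation}\label{eq:charpoly}
\frac{P_w}{x(V)^b}=\frac{\det B^\tp WB}{\det B^\tp B}=\det\big(1+(t-1)JY\big)=\prod_\mu\Big(1+\frac{(t-1)\mu}{x(V)}\Big),
\end{equation}
where $\mu$ runs over the eigenvalues of $L_\Sigma$. If these are linear forms, then $w$ splits. Taking $t=e$ shows that $\one_\FF$ is piecewise matroidal.

Conversely, suppose that $\one_\FF$ is piecewise matroidal. Then so is $\log w$ for every $t\ne1$, with the same regions. By \eqref{eq:main} and Lemma~\ref{lem:minors}, all differences $p_u-p_v$ lie in $\{0,\pm1\}$. This gives the sets $S_p$, and \eqref{eq:main} becomes
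$$\frac{P_w}{x(V)^b}=t^m\prod_p\Big(1+\frac{(t-1)x(S_p)}{x(V)}\Big)^{\beta(D_p)},$$
where $m=|\{F\in\FF:1\in F\}|-\sum_{S_p\ni1}\beta(D_p)$. Comparing with \eqref{eq:charpoly} as a function of $t$ identifies the eigenvalues. In particular, $x(V)$ has multiplicity $m$.

Finally, suppose that $\Sigma$ has a spanning tree. By \cite[Props.~4.1 and~4.2]{DKM}, each squared minor of its boundary matrix, of size equal to the rank, is the product of a number depending on the rows and a number depending on the columns. The latter is the squared torsion if the columns form a spanning tree, and zero otherwise. By the Binet-Cauchy formula, the product of the nonzero eigenvalues of $L_\Sigma$ is therefore the tree enumerator times a Laurent polynomial. The last claim follows by unique factorization.
\end{proof}

\section{Corollaries and examples}\label{sec:corollaries}

\subsection{Powers and valuated matroids}
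A scalar multiple of a piecewise matroidal function is piecewise matroidal. This has a consequence that is not at all visible from the definition of $P_w$.

\begin{corollary}
If $w$ splits, then so does $F\mapsto w_F^s$, for every real $s$.
\end{corollary}

A real function $\nu$ on the $k$-subsets of $V$ is a \emph{valuated matroid} if the minimum of
$$\nu(I\cup ij)+\nu(I\cup lm),\qquad\nu(I\cup il)+\nu(I\cup jm),\qquad\nu(I\cup im)+\nu(I\cup jl)$$
is attained at least twice, for every $(k-2)$-set $I$ and all distinct $i,j,l,m\notin I$. Equivalently, the regular subdivision of $Q$ induced by $\nu$ consists of matroid polytopes \cite{Speyer}. So Theorem~\ref{thm:main} applies.

\begin{corollary}
Let $\nu$ be a valuated matroid, let $q>0$, and put $w_F=q^{\nu(F)}$. Then
$$P_w=\Big(\prod_{F\ni1}w_F\Big)\prod_M\Big(\sum_{v\in V}q^{p^M_v-p^M_1}x_v\Big)^{\beta(M)},$$
where $Q(M)$ runs over the maximal cells of the subdivision, and $p^M$ is the vector with $\nu(F)=p^M(F)$ for all bases $F$ of $M$.
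\end{corollary}

\subsection{Shifted complexes}
Write $F\preceq G$ if $|F\cap[v]|\ge|G\cap[v]|$ for all $v$, where $[v]=\{1,\dots,v\}$ in this subsection. This is the componentwise order on $k$-sets, and a family is \emph{shifted} if it is an order ideal. Let $\Delta$ be a shifted family of $k$-subsets of $\{2,\dots,n\}$. Let $\FF$ consist of $\Delta$ and all $k$-subsets of $V$ containing $1$. Then $\FF$ is also shifted.

Choose positive numbers $X_{i,v}$ for $1\le i\le k+1$ and $v\in V$. For a multiset $F=\{v_1\le v_2\le\cdots\}$, put $X_F=\prod_iX_{i,v_i}$ and $\Up X_F=\prod_iX_{i+1,v_i}$. Call $(G,j)$ \emph{critical} if $j\in G\in\FF$, $j+1\notin G$ and $G\sm j\cup\{j+1\}\notin\FF$. When $j=n$, we also require $1\notin G$. For $j>1$, the pairs $(G,\,G\sm j\cup\{j+1\})$ are exactly the critical pairs of $\Delta$ in the sense of \cite{DKM}.

\begin{corollary}\label{cor:shifted}
Let $w_F=X_F$ for $F\in\FF$, and let $w_F=\Up X_F$ otherwise. Then $w$ splits, with one factor $\sum_vc_vx_v$ for each critical $(G,j)$. If $S=G\cap[j-1]$, then $c_v/c_1=X_{S\cup v}/X_{S\cup1}$ for $v\le j$, where $\cup$ denotes multiset union. If $X_{k+1,v}=t$ for all $v$, then $c_v/c_1$ is proportional to $t$ for $v>j$.
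\end{corollary}

\begin{proof}
For critical $(G,j)$ and $0\le v\le n$, put $\alpha_v=|G\cap[v]|$ and $\eta_v(y)=y([v])-y([j])+\alpha_j$. Define
$$D_{G,j}=\{y\in Q:\alpha_v\le\eta_v(y)\le\alpha_v+1\text{ for all }v\}.$$
The inequalities say that $|G\cap I|\le y(I)\le|G\cap I|+1$ for each initial segment $I$ of the order $j+1,\dots,n,1,\dots,j$. This order begins outside $G$ and ends in $G$. So $D_{G,j}$ is the polytope of a snake, that is, of a connected lattice path matroid whose diagram is a border strip \cite{KMR}. Snakes are series-parallel, so $\beta(D_{G,j})=1$.

Let $y\in Q$ be in general position. For $0<\theta<1$, define a $k$-set $F_\theta$ by $|F_\theta\cap[v]|=\lceil y([v])-\theta\rceil$. Let $\theta_j$ be the fractional part of $y([j])$ for $j<n$, and let $\theta_n=1$. For small $\theta$, the set $F_\theta$ contains $1$, and so lies in $\FF$. When $\theta$ passes $\theta_j$ with $j<n$, the element $j$ is replaced by $j+1$. For $\theta$ close to $1$, the set contains $n$ but not $1$. Since $\FF$ is shifted, there is exactly one critical $(G,j)$ with $F_\theta=G$ just before $\theta_j$. This condition is equivalent to $\lfloor\eta_v(y)\rfloor=\alpha_v$ for all $v$. Hence the $D_{G,j}$ cover $Q$ and have disjoint interiors.

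At a vertex $\ee_F$ of $D_{G,j}$, we have $|F\cap[v]|=\eta_v-\eta_0$. If $\eta_0=0$, then $F\preceq G$, so $F\in\FF$. If $\eta_0=1$, then $F\succeq G\sm j\cup\{j+1\}$, so $F\notin\FF$. In both cases $w_F=\prod_{v\in F}X_{\eta_v,v}$. Equivalently,
$$\log w_F=\sum_{v\in V}\big(g_v(\eta_v)-g_v(\eta_{v-1})\big),\qquad\text{where } g_v(i)=\sum_{l\le i}\log X_{l,v}.$$
Each $\eta_v$ takes at most two values on the vertices, so $\log w$ is the restriction of an affine function on $D_{G,j}$. Theorem~\ref{thm:main} applies, after merging any polytopes on which this function is the same.

For $v<j$, moving in the direction $\ee_v-\ee_{v+1}$ changes only $\eta_v$. Hence
$$\frac{c_v}{c_{v+1}}=\frac{X_{\alpha_v+1,v}}{X_{\alpha_v+1,v+1}}=\frac{X_{S\cup v}}{X_{S\cup\{v+1\}}}.$$
Finally, if every $X_{k+1,v}$ equals $t$, then the exponent of $t$ in $w_F$ is $\eta_0=\alpha_j-|F\cap[j]|$. This gives the last claim.
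\end{proof}

Now take the root $o=1$, set $X_{1,1}=1$ and $x_2=\dots=x_n=1$, and let $t\to0$. Up to zero rows and columns, $L$ tends to the algebraic finely weighted Laplacian of the complex generated by $\Delta$. By \eqref{eq:MTT} and Corollary~\ref{cor:shifted}, the nonzero eigenvalues of the limit are
$$\frac1{\Up X_S}\sum_{v=2}^jX_{S\cup v},$$
one for each critical pair of $\Delta$. Applied to each skeleton, this is \cite[Thm.~1.5]{DKM}, from which the tree enumerator \cite[Thm.~1.6]{DKM} is derived there.

\subsection{Two examples}
We close by showing that two natural simplifications of Definition~\ref{def:main} would make the theorems false.

\begin{example}
Valuated matroids are recognized by a condition on octahedra, but split weightings are not. Let
$$\FF=\{123,124,134,234,145,245,136,146\},$$
and let $\log w=\one_\FF$. No vertex link contains an induced path on four vertices. So on every octahedral face of $Q$, two of the three products of opposite weights agree, and the corresponding minor splits by Example~\ref{ex:octahedron}. However, a direct calculation shows that the nonzero eigenvalues of the unweighted Laplacian are $6$ and the six solutions of $(\mu-1)(\mu-3)(\mu-5)=\pm1$. These solutions are not integers. By Theorem~\ref{thm:complexes}, $\one_\FF$ is not piecewise matroidal, so $w$ does not split.
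\end{example}

\begin{example}
Signed sums are needed. Let $V$ consist of the nine points of the affine plane $AG(2,3)$ and three of its points at infinity $r,s,t$. Fix an affine point $a$. Extend each affine line in direction $r$, $s$ or $t$ by its point at infinity, except for the two lines through $a$ in directions $r$ and $s$. Let $\FF$ consist of $rsa$, $rst$, and all triples contained in one of the twelve resulting lines.

The twelve lines and the pair of triangles $\{rsa,rst\}$ share no edges, so the Laplacian is block diagonal. A line $U$ contributes only the nonzero eigenvalue $x(U)$. The pair contributes $x_r+x_s$ and $x_r+x_s+x_a+x_t$. So $\one_\FF$ is piecewise matroidal. We claim that $Q$ is nevertheless not covered by matroid polytopes on whose vertices $\one_\FF$ is linear.

Suppose otherwise. Let $y$ have coordinate $1/3$ at each affine point and $0$ at $r,s,t$. The full-dimensional polytopes in the cover already cover $Q$. So $y\in Q(M)$ for a connected matroid $M$, with $\one_\FF(F)=p(F)$ on its bases for some $p$. By Edmonds' theorem, $y$ is a convex combination of common bases of $M$ and $AG(2,3)$, so $p\cdot y=0$. Since $p$ is nonnegative on $Q(M)$, it vanishes on the smallest face $Q(M')$ containing $y$. Regard $M'$ as a matroid on the affine points. Every affine line is dependent in $M'$, and every set $S$ has rank at least $|S|/3$.

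Suppose that $u$ and $v$ are parallel in $M'$. The six points off the line $uv$ form a hexagon whose sides are alternately collinear with $u$ and with $v$. At most one of them is parallel to $u$. So all six lie in one rank-two flat with $u$ and $v$, and this flat is too large. Thus $M'$ is simple. Its rank-two flats are then proper affine subspaces, so $M'=AG(2,3)$. This matroid is connected, so it is the restriction of $M$ to the affine points, and $p_v=0$ at those points.

None of $r,s,t$ is a loop of $M$. Exchanging one of them into an affine triangle with no side in its direction produces a basis outside $\FF$. So $p=0$, and every member of $\FF$ is dependent in $M$. Each of $r,s,t$ now lies in the closures of two disjoint affine lines. Hence it is parallel to no affine point, and lies in the closure of no affine line of another direction. In particular, $\{r,s\}$ and $\{a,t\}$ are independent. Since $rsa$ and $rst$ are dependent, $r$ lies in the closure of $\{a,t\}$. This is the closure of an affine line in direction $t$, a contradiction.
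\end{example}

\begin{thebibliography}{99}

\bibitem{ADKLM} G.~Aalipour, A.~M.~Duval, W.~Kook, K.-J.~Lee and J.~L.~Martin, \emph{A weighted cellular matrix-tree theorem, with applications to complete colorful and cubical complexes}, J. Combin. Theory Ser. A \textbf{158} (2018), 362--386.

\bibitem{Adin} R.~M.~Adin, \emph{Counting colorful multi-dimensional trees}, Combinatorica \textbf{12} (1992), 247--260.

\bibitem{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, arXiv:1703.04541.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey-Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 715--741.

\bibitem{CPP} D.~Cherkashin, F.~Petrov and P.~Prozorov, \emph{On stability of spanning tree degree enumerators}, arXiv:2209.04413.

\bibitem{CP} D.~Cherkashin and P.~Prozorov, \emph{On stability of weighted spanning tree degree enumerators} (in Russian), arXiv:2310.18051.

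\bibitem{Crapo} H.~H.~Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem{Denham} G.~Denham, \emph{The combinatorial Laplacian of the Tutte complex}, J. Algebra \textbf{242} (2001), 160--175.

\bibitem{DF} H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

\bibitem{Duval} A.~M.~Duval, \emph{A common recursion for Laplacians of matroids and shifted simplicial complexes}, Doc. Math. \textbf{10} (2005), 583--618.

\bibitem{DKM} A.~M.~Duval, C.~J.~Klivans and J.~L.~Martin, \emph{Simplicial matrix-tree theorems}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6073--6114.

\bibitem{DKLM} A.~M.~Duval, W.~Kook, K.-J.~Lee and J.~L.~Martin, \emph{Simplicial effective resistance and enumeration of spanning trees}, arXiv:2206.02182.

\bibitem{DR} A.~M.~Duval and V.~Reiner, \emph{Shifted simplicial complexes are Laplacian integral}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4313--4344.

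\bibitem{Early} N.~Early, \emph{Canonical bases for permutohedral plates}, arXiv:1712.08520.

\bibitem{Edmonds} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{GGMS} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson and V.~V.~Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. \textbf{63} (1987), 301--316.

\bibitem{Kalai} G.~Kalai, \emph{Enumeration of $\mathbb Q$-acyclic simplicial complexes}, Israel J. Math. \textbf{45} (1983), 337--351.

\bibitem{KMR} K.~Knauer, L.~Mart\'inez-Sandoval and J.~L.~Ram\'irez Alfons\'in, \emph{On lattice path matroid polytopes: integer points and Ehrhart polynomial}, Discrete Comput. Geom. \textbf{60} (2018), 698--719.

\bibitem{KL} W.~Kook and K.-J.~Lee, \emph{A formula for simplicial tree-numbers of matroid complexes}, European J. Combin. \textbf{53} (2016), 59--65.

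\bibitem{KRS} W.~Kook, V.~Reiner and D.~Stanton, \emph{Combinatorial Laplacians of matroid complexes}, J. Amer. Math. Soc. \textbf{13} (2000), 129--148.

\bibitem{Lyons} R.~Lyons, \emph{Random complexes and $\ell^2$-Betti numbers}, J. Topol. Anal. \textbf{1} (2009), 153--175.

\bibitem{MR} J.~L.~Martin and V.~Reiner, \emph{Factorization of some weighted spanning tree enumerators}, J. Combin. Theory Ser. A \textbf{104} (2003), 287--300.

\bibitem{Speyer} D.~E.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

\end{thebibliography}
\end{document}
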